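\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sH}{\mathsf H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Pure point spectrum and arithmeticity in nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

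\begin{abstract}
Model sets in nilpotent Lie groups have pure point spectrum. We prove a converse for $2$-step groups which are generated by their generic coadjoint stabilizers. This includes the generic $2$-step group with an odd number of generators and center of dimension at least three. For such groups we establish a Halmos--von Neumann theorem: a locally faithful ergodic action whose Koopman representation is a direct sum of irreducibles is an inverse limit of nilsystems. We deduce that an approximate lattice has pure point spectrum if and only if it is a model set with a measurable window. Generically, the existence of one Delone set with pure point spectrum forces the structure constants of the group to be algebraic numbers. In every step $s\geq 2$ we obtain nilpotent Lie groups which contain no such set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goals and scope}
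We say that a probability measure preserving action of a locally compact second countable (lcsc) group $G$ on $(X,\nu)$ has \emph{pure point spectrum} if $L^2(X,\nu)$ is a direct sum of irreducible representations. A Delone set $\Lambda\subset G$ has pure point spectrum with respect to an ergodic measure $\nu$ on its hull $\Omega_\Lambda$ if the action on $(\Omega_\Lambda,\nu)$ does. When no measure is named, we mean that some ergodic measure has this property.

The spectral theory of quasi-crystals in non-abelian groups was initiated by Bj\"orklund, Hartnick and Pogorzelski. It leads from algebraic structure to spectrum. The hull of a regular model set is measurably a homogeneous space $(G\times H)/\Gamma$ \cite{BHP}, and so has pure point spectrum if $\Gamma$ is uniform and $G$ is of type I. A uniform approximate lattice in a nilpotent Lie group has, up to commensurability, a relatively dense set of large central Bragg peaks \cite{BH}.

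This article is about the opposite direction: \emph{does pure point spectrum force algebraic structure?} For abelian groups it does. By the theorem of Halmos and von Neumann \cite{HvN}, an ergodic action with pure point spectrum is a rotation of a compact group, and this is why cut-and-project schemes appear behind pure point diffraction \cite{BM}. The known extensions of that theorem to general groups \cite{Mackey,HeK} assume that all irreducible summands are finite-dimensional. This never happens for the hull of a Delone set in a non-abelian $1$-connected nilpotent Lie group.

For the Heisenberg group the answer is negative, since the Stone--von Neumann theorem makes every central eigenspace with non-trivial character pure point for free. In \cite{BH}, the possible failure of square-integrability is named as a difficulty in going beyond the Heisenberg group. We show that this failure is a source of rigidity. When it is strong enough, pure point spectrum forces a homogeneous structure on the action and an arithmetic structure on the group.

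\subsection{General setting: $2$-step groups and their radicals}
Let $V$ and $Z$ be non-zero real vector spaces of dimensions $k$ and $m$. Let $\beta:V\times V\to Z$ be a non-degenerate alternating bilinear map whose values span $Z$. We consider the group $G=Z\oplus_\beta V$ with multiplication
\[
(z,v)(z',v')=\bigl(z+z'+\tfrac12\beta(v,v'),\,v+v'\bigr),
\]
and say that $G$ is of \emph{type $(k,m)$}. Every $1$-connected $2$-step nilpotent Lie group without abelian direct factor is of this form. For $\xi\in Z^*$ let $R_\xi\subset V$ be the radical of the form $\beta_\xi:=\xi\circ\beta$. Then $Z\oplus R_\xi$ is the coadjoint stabilizer of every functional extending $\xi$. We call $\xi$ \emph{regular} if $\dim R_\xi$ is minimal. The group $G$ has square-integrable representations modulo $Z$ precisely when the regular radicals are zero \cite{MW}. We are interested in the other extreme.

\begin{definition}\label{DefRadical}
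The group $G$ is \emph{radically generated} if the radicals $R_\xi$ with $\xi$ regular span $V$. It is \emph{radically rigid} if in addition every linear map $D:V\to Z$ which satisfies $\xi(DR_\xi)=0$ for all regular $\xi$ is of the form $D=\beta(v,\cdot)$ with $v\in V$.
\end{definition}

Groups of type $(k,m)$ are parametrized by $m$-dimensional subspaces $Z^*\subset\bigwedge^2V^*$. The words ``generic'' and ``almost every'' refer to this Grassmannian.

\begin{proposition}[Generic groups]\label{IntroGeneric}
If $k$ is odd and $3\leq m\leq\binom k2$, then the groups in a non-empty Zariski open set of groups of type $(k,m)$ are radically rigid. In particular, this holds for the free $2$-step nilpotent group on $k\geq 3$ generators, $k$ odd.
\end{proposition}

The smallest example is the $6$-dimensional group $\R^3\oplus_\times\R^3$ defined by the cross product.

\subsection{A Halmos--von Neumann theorem}
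An action is \emph{locally faithful} if its kernel is discrete. This holds for every invariant measure on the hull of a Delone set. A \emph{nilsystem} is an ergodic action of $G$ on a quotient $L/\Delta$ with its Haar measure, through a homomorphism $G\to L$. Here $L$ is a $1$-connected nilpotent Lie group and $\Delta<L$ is a lattice.

\begin{theorem}[Structure of actions with pure point spectrum]\label{IntroHvN}
Let $G=Z\oplus_\beta V$, and let $G\curvearrowright(X,\nu)$ be ergodic and locally faithful.
\begin{enumerate}[(i)]
\item If $G$ is radically generated and $X$ has pure point spectrum, then $X$ is an inverse limit of nilsystems $L_n/\Delta_n$, where $L_n$ is $2$-step nilpotent and contains $G$ as a normal subgroup.
\item If $G$ is radically rigid, then $X$ has pure point spectrum if and only if it is an inverse limit of nilsystems $L_n/\Delta_n$ with $G<L_n$ and $L_n=G\cdot C_{L_n}(G)$.
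\end{enumerate}
\end{theorem}

The systems in (ii) are cut-and-project systems in which the physical and the internal group are allowed to share the center of $G$. The theorem assumes nothing about multiplicities, nor about continuity or boundedness of eigenfunctions.

\subsection{Approximate lattices with pure point spectrum}
Let $(G,H,\Gamma)$ be a uniform cut-and-project scheme and let $W\subset H$ be a relatively compact Borel set. Each coset $x\in(G\times H)/\Gamma$ defines a set
\[
P_W(x):=\{g\in G\mid (g,h)\in x\text{ for some }h\in W\}.
\]
We call the distribution of $P_W(x)$, for Haar-random $x$, a \emph{measurable model set}.

\begin{theorem}[Spectral characterization of model sets]\label{IntroModel}
Let $G$ be radically generated. Let $\Lambda\subset G$ be a uniform approximate lattice, or more generally a Meyerian set, and let $\nu$ be an ergodic measure on $\Omega_\Lambda$. Then $(\Omega_\Lambda,\nu)$ has pure point spectrum if and only if $\nu$ is a measurable model set.
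\end{theorem}

Machado \cite{Machado} proved that every such $\Lambda$ is \emph{contained} in a model set. Theorem \ref{IntroModel} decides when it \emph{is} one. The theorem fails in the Heisenberg group, where the Thue--Morse sequence gives a counterexample (Proposition \ref{ThueMorse}).

\subsection{Pure point spectrum forces arithmeticity}
We say that a nilpotent Lie group is \emph{defined over $\overline\Q$} if its Lie algebra has a basis whose structure constants are real algebraic numbers.

\begin{theorem}[Spectral arithmeticity]\label{IntroArith}
For a radically rigid group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ contains a Delone set with pure point spectrum.
\item $G$ has a locally faithful ergodic action with pure point spectrum.
\item $G$ is defined over $\overline\Q$.
\item $G$ contains a uniform approximate lattice.
\end{enumerate}
\end{theorem}

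The equivalence of (iii) and (iv) is due to Machado \cite{Machado}; the new implication is (ii)$\Rightarrow$(iii). For self-similar tilings it is classical that eigenvalues impose arithmetic conditions on the inflation factor \cite{Sol}. Here there is no self-similarity, finite local complexity or Meyer condition.

In contrast, every group $Z\oplus_\beta V$ with square-integrable representations contains a Delone set with pure point spectrum (Proposition \ref{SquareInt}). This leads to the following dichotomy.

\begin{corollary}[Parity dichotomy]\label{IntroParity}
Assume that $m\bigl(\binom k2-m\bigr)\geq k^2$. Then almost every group of type $(k,m)$ contains no uniform approximate lattice. It contains a Delone set with pure point spectrum if and only if $k$ is even.
\end{corollary}

\begin{example}
The first case is $(k,m)=(5,5)$, in dimension $10$. For generic $G$, the functionals $\xi$ for which $\beta_\xi$ has rank two form a smooth curve of genus one in $\mathbb P(Z^*_\C)$. If the $j$-invariant of this curve is transcendental, then no Delone set in $G$ has pure point spectrum.
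\end{example}

\subsection{Groups of higher step}
The obstruction passes along the maximal central tower. Write $Z_1<Z_2<\dots$ for the upper central series of $G$, and $Z_0=\{e\}$.

\begin{theorem}[Higher step]\label{IntroHigher}
Let $G$ be a $1$-connected $s$-step nilpotent Lie group, $s\geq2$, such that $G/Z_{s-2}$ is radically rigid. If $G$ contains a Delone set with pure point spectrum, then $G/Z_{s-2}$ is defined over $\overline\Q$. For every $s\geq 2$, almost every $s$-step nilpotent Lie group given by seven generators and three quadratic relations contains no Delone set with pure point spectrum.
\end{theorem}

We do not prove a structure theorem in higher step. It is natural to ask whether pure point actions are inverse limits of nilsystems whenever the generic coadjoint stabilizers span the Lie algebra. Note also that our hypothesis concerns the whole Koopman representation, not only the part seen by diffraction.

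\subsection{Method and related work}
An ergodic action of $Z\oplus_\beta V$ with pure point spectrum is built from a compact group rotation $Y$ and one circle-valued cocycle for each central eigenvalue $\xi$. The class $\alpha_\xi$ of this cocycle depends additively on $\xi$. Pure point spectrum forces $\alpha_\xi$ to be invariant under translation along $R_\xi$. For a single $\xi$ this says little. But the radicals turn as $\xi$ varies, and additivity then forces sufficiently high differences of $\alpha_\xi$ to vanish in all directions. From there we reach the Conze--Lesigne equation, and hence nilmanifolds.

The last step is an adaptation to projective cocycles of arguments of Conze--Lesigne \cite{CL}, Furstenberg--Weiss \cite{FW} and Host--Kra \cite{HK}; see Ziegler \cite{Ziegler} for actions of vector groups. We include a proof. Removing the terms of a linear relation by successive differencing is a classical device for functional equations. The span of the generic coadjoint stabilizers is the Frobenius semiradical of Ooms \cite{Ooms}. The maps $D$ of Definition \ref{DefRadical} are a variant of the almost inner derivations of Gordon and Wilson \cite{GW}. The first step in the proof of Theorem \ref{IntroModel} is the torus parametrization of Meyer sets, compare \cite{Aujogue}.

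\subsection{Organization of this article}
Section \ref{SecPrelim} contains preliminaries, and Section \ref{SecCocycles} treats projective cocycles. Theorem \ref{IntroHvN} is proved in Section \ref{SecHvN} and Theorem \ref{IntroModel} in Section \ref{SecModel}. Section \ref{SecSquare} deals with groups which have square-integrable representations. Proposition \ref{IntroGeneric} and the arithmetic results are proved in Section \ref{SecArith}.

\section{Preliminaries on spectra, nilsystems and model sets}\label{SecPrelim}

\subsection{Central eigenspaces}
All actions preserve a probability measure on a standard Borel space, unless stated otherwise. We write $\pi(g)F=F\circ g^{-1}$ and $\ee(t)=e^{2\pi it}$. Factor maps are taken to be strictly equivariant on invariant conull sets \cite[Appendix B]{Zimmer}. Pure point spectrum passes to factors and to inverse limits.

Let $G$ be a $1$-connected nilpotent Lie group. We regard its center $Z$ as a vector space. For an action on $X$ and $\xi\in Z^*$ we set
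\[
\cH_\xi:=\{F\in L^2(X)\mid \pi(z)F=\ee(\xi(z))F\text{ for all }z\in Z\},
\]
and $M:=\{\xi\in Z^*\mid\cH_\xi\neq0\}$. We write $X/Z$ for the factor with $L^2(X/Z)=\cH_0$.

\begin{lemma}\label{Sectors}
Let $X$ be ergodic with pure point spectrum. Then $M$ is a countable group and $L^2(X)=\bigoplus_{\xi\in M}\cH_\xi$. For $\xi\in M$ we have $\cH_\xi=u_\xi\cH_0$ for a function $u_\xi$ of modulus one. The action is locally faithful if and only if $M$ spans $Z^*$.
\end{lemma}

\begin{proof}
The decomposition follows from Schur's lemma. Let $0\neq F\in\cH_\xi$. Then $|F|$ is $Z$-invariant, so $F/|F|$, extended by zero, lies in $\cH_\xi$. So do its $G$-translates. By ergodicity countably many of their supports cover $X$, and patching along these $Z$-invariant sets gives $u_\xi$. It follows that $M$ is a group. The last claim holds because every non-zero ideal of the Lie algebra meets the center.
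\end{proof}

\subsection{Nilsystems}
We use the following special case of Ratner's theorem \cite{Ratner}.

\begin{theorem}\label{Ratner}
Let $L$ be a $1$-connected nilpotent Lie group, $\Delta<L$ a lattice and $G<L$ a connected subgroup. Every ergodic $G$-invariant probability measure on $L/\Delta$ is the Haar measure on a closed orbit of a closed connected subgroup $L'$ with $G<L'<L$.
\end{theorem}

In particular, an ergodic joining of finitely many nilsystems of step at most two is a nilsystem of step at most two.

\begin{lemma}\label{Easy}
Let $L$ be a lcsc group with a uniform lattice $\Delta$. Let $G<L$ be a closed connected nilpotent Lie subgroup with $L=G\cdot C_L(G)$. Then $G\curvearrowright L/\Delta$ has pure point spectrum.
\end{lemma}

\begin{proof}
The space $L^2(L/\Delta)$ is a direct sum of irreducible representations of $L$. These are irreducible for $G\times C_L(G)$. Since $G$ is of type I, each of them restricts to a multiple of an irreducible representation of $G$.
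\end{proof}

\subsection{Hulls and model sets}
We use the terminology of \cite{BH1,BH}. The hull $\Omega_\Lambda$ is the orbit closure of $\Lambda$ in the space of closed subsets of $G$. A uniform approximate lattice is a Delone set $\Lambda=\Lambda^{-1}\ni e$ with $\Lambda^2\subset\Lambda F$ for a finite set $F$. A Delone set $\Lambda$ is Meyerian if $\Lambda^{-1}\Lambda$ is a uniform approximate lattice. In this case $P^{-1}P\subset\Lambda^{-1}\Lambda$ for all $P\in\Omega_\Lambda$.

A uniform cut-and-project scheme $(G,H,\Gamma)$ consists of a lcsc group $H$ and a uniform lattice $\Gamma<G\times H$ which projects injectively to $G$ and densely to $H$. We write $\gamma=(\gamma_G,\gamma_H)$. The $G$-invariant measures on $(G\times H)/\Gamma$ correspond to right $\Gamma$-invariant Radon measures on $H$. Hence Haar measure is the only $G$-invariant probability measure. By Lemma \ref{Easy}, every measurable model set in a connected nilpotent Lie group is therefore ergodic with pure point spectrum.

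\begin{theorem}[Machado \cite{Machado}]\label{Machado}
Let $G$ be a $1$-connected nilpotent Lie group.
\begin{enumerate}[(i)]
\item $G$ contains a uniform approximate lattice if and only if it is defined over $\overline\Q$.
\item For every uniform approximate lattice $\Lambda\subset G$ there are a $1$-connected nilpotent Lie group $H$, a lattice $\Gamma<G\times H$ and a compact set $W\subset H$ with $\Lambda\subset\{\gamma_G\mid\gamma\in\Gamma,\ \gamma_H\in W\}$.
\end{enumerate}
\end{theorem}

In (ii) we may assume that $\Gamma$ projects injectively to $G$, by dividing $H$ by the Zariski closure of $\Gamma\cap H$. Then $G\times H$ has the same step as $G$. The projection of $\Gamma$ to $H$ need not be dense.

\section{Projective cocycles over compact group rotations}\label{SecCocycles}

\subsection{Cocycles and their classes}
Let $V$ be a finite-dimensional real vector space and let $Y$ be a compact metrizable abelian group. Let $\iota:V\to Y$ be a continuous homomorphism with dense image, so that $Y$ is connected. Put $\tau_yf=f(\cdot-y)$ and $\tau_v=\tau_{\iota(v)}$. Let $\cU$ be the Polish group of measurable functions $Y\to\T$ modulo null sets, with the topology of $L^2(Y)$. We let $\cU$ act on $L^2(Y)$ by multiplication.

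A \emph{projective cocycle} is a continuous map $c:V\to\cU$ such that the operators $\pi_c(v):=c(v)\tau_v$ satisfy
\[
\pi_c(v)\pi_c(v')=\ee\bigl(\tfrac12B(v,v')\bigr)\pi_c(v+v')
\]
for an alternating bilinear form $B$, the \emph{form} of $c$. These cocycles form an abelian group under pointwise multiplication. We call $c$ \emph{trivial} if $c(v)=\ee(\lambda(v))\,\tau_v\phi/\phi$ for some $\lambda\in V^*$ and $\phi\in\cU$. Let $\sH$ be the group of projective cocycles modulo trivial ones, written additively. The group $Y$ acts on $\sH$ by translations. We write $\partial_y\alpha:=\tau_y\alpha-\alpha$, and denote by $\sH^Y$ the subgroup of invariant classes.

Given $c$, let $\cL(c)$ be the group of pairs $(S,\lambda)$, with $S=\phi\tau_y\in\cU\rtimes Y$ and $\lambda\in V^*$, such that
\[
S\pi_c(v)S^{-1}=\ee(\lambda(v))\pi_c(v)\qquad(v\in V).
\]
This is a closed subgroup of $(\cU\rtimes Y)\times V^*$, hence Polish. The defining relation is the Conze--Lesigne equation
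\[
\tau_yc(v)/c(v)=\ee(\lambda(v))\,\tau_v\phi/\phi .
\]
Thus the image of $\cL(c)$ in $Y$ is the stabilizer of $[c]$. Since $S$ determines $\lambda$, we often omit the latter.

\begin{lemma}\label{CompactCocycle}
Let $Y_1<Y$ be a closed subgroup, and let $y\mapsto S_y=\phi_y\tau_y$ be a continuous representation of $Y_1$ with $\phi_y\in\cU$. Then there is $\psi\in\cU$ with $\psi^{-1}S_y\psi=\tau_y$ for all $y\in Y_1$.
\end{lemma}

\begin{proof}
The joint eigenvectors of the $S_y$ span $L^2(Y)$. Multiplying one of them by a suitable character of $Y$ gives an invariant vector. Hence the supports of countably many invariant vectors cover $Y$. Their moduli are $Y_1$-invariant, so normalizing and patching gives an invariant vector $\psi\in\cU$.
\end{proof}

\subsection{Invariant classes}
Let $U/\Delta$ be a torus quotient of $Y$, where $\Delta$ is a lattice in a vector space $U$. We also write $\iota:V\to U$ for the linear lift of $V\to U/\Delta$. Let $\omega$ be an alternating form on $U$ with $\omega(\Delta,\Delta)\subset\Z$. In the group $N_\omega:=\R\oplus_\omega U$, the element $(1,0)$ and the elements $(0,\delta)$, for $\delta$ in a basis of $\Delta$, generate a lattice $\Gamma_\omega$. The nilmanifold $N_\omega/\Gamma_\omega$ is a circle bundle over $U/\Delta$.

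Choose a Borel function $u^0:N_\omega/\Gamma_\omega\to\T$ with $\pi(t,0)u^0=\ee(t)u^0$ for $t\in\R$. It identifies $N_\omega/\Gamma_\omega$ with $U/\Delta\times\T$. Then
\[
c_\omega(w):=\pi(0,w)u^0/u^0\qquad(w\in U)
\]
is a projective cocycle for $U\to U/\Delta$ with form $\omega$. Restricting it along $\iota$ and pulling it back to $Y$ gives a class $\alpha_\omega\in\sH$.

\begin{proposition}[Invariant classes come from nilmanifolds]\label{Invariant}
Every class in $\sH^Y$ is of the form $\alpha_\omega$. In particular, $\sH^Y$ is countable.
\end{proposition}

\begin{proof}
Let $[c]\in\sH^Y$ and $\cL:=\cL(c)$. The homomorphism $\cL\to Y$ is onto, hence open by the open mapping theorem for Polish groups. Its kernel consists of the eigenfunctions in $\cU$, so it is $\T\times\widehat Y$ with $\widehat Y$ discrete. A commutator in $\cL$ has $y=0$ and $\lambda=0$, so it is a scalar. Therefore $\cA:=\cL/\T$ is abelian, the map $\cA\to Y$ is a local isomorphism, and commutators define a continuous bicharacter $\cA\times\cA\to\T$.

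We first reduce to the case where $Y$ is a torus. Every identity neighbourhood in $Y$ contains a closed subgroup $Y_1$ such that $Y/Y_1$ is a torus. If the neighbourhood is small, then $Y_1$ lifts to a compact subgroup of $\cA$. The bicharacter is then trivial on this lift, because $\T$ has no small subgroups, and $\lambda$ vanishes on it by compactness. Its preimage in $\cL$ is a compact abelian extension of $Y_1$ by $\T$, and such an extension splits. We obtain a representation $y\mapsto\phi_y\tau_y$ of $Y_1$ which commutes with $\pi_c(V)$.

By Lemma \ref{CompactCocycle} we may change $c$ within its class so that all $\phi_y=1$. Then each $c(v)$ is $Y_1$-invariant. If $\phi\tau_s\in\cL$, then its commutators with the $\tau_y$, $y\in Y_1$, are scalars. So after multiplying $\phi$ by a character of $Y$, we may assume that $\phi$ is $Y_1$-invariant. Hence $c$ descends to a projective cocycle over $Y/Y_1$ whose class is again invariant.

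Assume now that $Y=U/\Delta$. Then $\cA$ and $\cL$ are Lie groups, and $U\to Y$ lifts to a homomorphism $U\to\cA$. Pulling back $\cL$ gives a central extension of $U$ by $\T$. Hence there is a projective cocycle $\tilde c$ for $U\to U/\Delta$, with some form $\omega$, such that $\pi_{\tilde c}(U)\subset\cL$. For $\delta\in\Delta$ the operators $\pi_{\tilde c}(\delta)$ are multiplication operators. They commute with each other, so $\omega(\Delta,\Delta)\subset\Z$.

The maps $v\mapsto\pi_c(v)$ and $v\mapsto\pi_{\tilde c}(\iota v)$ define continuous homomorphisms $V\to\cA$ which lift $V\to Y$. They therefore agree modulo scalars. Comparing commutators shows that $c$ and $\tilde c\circ\iota$ have the same form, so the scalars define a character of $V$.

Finally, $c':=\tilde c/c_\omega$ has form zero. For $\delta\in\Delta$ the function $c'(\delta)$ commutes with $\pi_{c'}(U)$, so it is constant. After dividing $c'$ by a character of $U$ we may assume that $c'(\delta)=1$ for all $\delta\in\Delta$. Then $\pi_{c'}$ is a representation of $U/\Delta$, and $c'$ is trivial by Lemma \ref{CompactCocycle}. Thus $[c]=\alpha_\omega$. There are only countably many torus quotients of $Y$, and countably many integral forms on each.
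\end{proof}

\begin{corollary}[Polynomial classes are invariant]\label{Polynomial}
Let $\alpha\in\sH$ and $d\geq1$. If $\partial_{y_1}\cdots\partial_{y_d}\alpha=0$ for all $y_1,\dots,y_d\in Y$, then $\alpha\in\sH^Y$.
\end{corollary}

\begin{proof}
By induction it suffices to treat $d=2$. Then $y\mapsto\partial_y\alpha$ is a homomorphism from $Y$ to the countable group $\sH^Y$. Its kernel is the image of a Polish group $\cL(c)$, so it is analytic and hence Haar measurable. Having countable index, it has positive measure, and so it is open. Since $Y$ is connected, it equals $Y$.
\end{proof}

\section{The Halmos--von Neumann theorem}\label{SecHvN}

Throughout this section $G=Z\oplus_\beta V$ is radically generated. We write $\pi(v)$ for $\pi(0,v)$.

\subsection{The classes of the central eigenvalues}
Let $X$ be ergodic and locally faithful with pure point spectrum. The factor $X/Z$ is an ergodic $V$-system with pure point spectrum. By the classical theorem \cite{HvN} it is a rotation $\iota:V\to Y$ as in Section \ref{SecCocycles}. For $\xi\in M$ put
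\[
c_\xi(v):=\pi(v)u_\xi/u_\xi\in\cU .
\]
This is a projective cocycle with form $\beta_\xi$, and $f\mapsto fu_\xi$ intertwines $\pi_{c_\xi}(v)$ with $\pi(v)|_{\cH_\xi}$. Its class $\alpha_\xi\in\sH$ does not depend on the choice of $u_\xi$. In particular,
\begin{equation}\label{Additive}
\alpha_{\xi+\eta}=\alpha_\xi+\alpha_\eta\qquad(\xi,\eta\in M).
\end{equation}
Let $Y_\xi$ denote the closure of $\iota(R_\xi)$ in $Y$.

\begin{lemma}\label{Radical}
For $\xi\in M$, the group $R_\xi$ has pure point spectrum on $\cH_\xi$, and $\alpha_\xi$ is fixed by $Y_\xi$.
\end{lemma}

\begin{proof}
On $\cH_\xi$ the operators $\pi(r)$, $r\in R_\xi$, commute with $\pi(G)$. By Schur's lemma they act by a character on each irreducible summand. This proves the first claim. It implies that the orbit $\pi(R_\xi)u_\xi$, and hence the set $c_\xi(R_\xi)$, is relatively compact in $L^2$.

Let $y\in Y_\xi$. Choose $r_n\in R_\xi$ such that $\iota(r_n)\to y$ and $c_\xi(r_n)$ converges, say to $\phi\in\cU$. Since $\pi(r_n)$ and $\pi(v)$ commute on $\cH_\xi$, we have
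\[
c_\xi(r_n)\cdot\tau_{r_n}c_\xi(v)=c_\xi(v)\cdot\tau_vc_\xi(r_n).
\]
In the limit this gives $\tau_yc_\xi(v)/c_\xi(v)=\tau_v\phi/\phi$.
\end{proof}

\begin{lemma}\label{Spanning}
If $E\subset Z^*$ is Zariski dense, then the radicals $R_\xi$, $\xi\in E$, span $V$.
\end{lemma}

\begin{proof}
Suppose that $f\in V^*$ vanishes on these radicals, and let $\rho$ be the rank of $\beta_\xi$ for regular $\xi$. For $\xi\in E$ the functional $f$ lies in the image of $\beta_\xi:V\to V^*$. So the matrix obtained by adjoining $f$ to $\beta_\xi$ has rank at most $\rho$. By Zariski density this rank bound holds for all $\xi$. Hence $f$ vanishes on all regular radicals, and $f=0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}[Invariance in all directions]\label{AllDirections}
We have $\alpha_\xi\in\sH^Y$ for every $\xi\in M$.
\end{proposition}

\begin{proof}
By Lemma \ref{Sectors} there is a finitely generated subgroup $M_0<M$ which contains $\xi$ and spans $Z^*$. Let $\xi_1,\dots,\xi_d$ be a $\Z$-basis of $M_0$. We claim that for every integer $n\geq2$ there is an integer $N\geq 1$, coprime to $n$, such that
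\begin{equation}\label{Differences}
N\,\partial_{y_1}\cdots\partial_{y_d}\alpha_\xi=0\qquad(y_1,\dots,y_d\in Y).
\end{equation}

Each coset $\xi_i+nM_0$ is Zariski dense in $Z^*$. By Lemma \ref{Spanning} it contains a finite set $E_i$ whose radicals span $V$. The subgroup $\sum_{\eta\in E_i}Y_\eta$ is then compact and dense, so it equals $Y$.

Let $(\eta_1,\dots,\eta_d)\in E_1\times\dots\times E_d$. The determinant of this tuple with respect to $\xi_1,\dots,\xi_d$ is congruent to $1$ modulo $n$. Let $N$ be the absolute value of the product of these determinants over all tuples. Then $N$ is coprime to $n$, and for each tuple $N\xi$ is an integer combination of $\eta_1,\dots,\eta_d$. By \eqref{Additive}, the class $N\alpha_\xi$ is the same combination of the classes $\alpha_{\eta_i}$. The operators $\partial_y$ commute, and $\partial_y\alpha_{\eta_i}=0$ for $y\in Y_{\eta_i}$ by Lemma \ref{Radical}. Hence \eqref{Differences} holds whenever
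\[
y_i\in\bigcup_{\eta\in E_i}Y_\eta\qquad(i=1,\dots,d).
\]
If all variables but $y_i$ are fixed, then the set of $y_i$ for which \eqref{Differences} holds is the stabilizer of a class, hence a subgroup. We may therefore extend the range of $y_1,\dots,y_d$ to all of $Y$, one variable at a time. This proves the claim.

Apply the claim with $n=2$ to get an integer $N$, and then with $n=2N$ to get an integer coprime to $N$. Together they give $\partial_{y_1}\cdots\partial_{y_d}\alpha_\xi=0$ for all $y_i\in Y$. Now apply Corollary \ref{Polynomial}.
\end{proof}

\begin{corollary}\label{ProNil}
$X$ is an inverse limit of locally faithful nilsystems $L_n/\Delta_n$ with $L_n$ of step two.
\end{corollary}

\begin{proof}
Let $\xi\in M$. By Propositions \ref{AllDirections} and \ref{Invariant} we can choose $u_\xi$ so that
\[
c_\xi(v)=\ee(\lambda(v))\,c_\omega(\iota v)
\]
for some $\lambda\in V^*$, some torus quotient $U/\Delta$ of $Y$ and some integral form $\omega$. Comparing forms gives $\omega(\iota v,\iota v')=\beta_\xi(v,v')$. Hence $(z,v)\mapsto(\xi(z)+\lambda(v),\iota v)$ is a homomorphism $G\to N_\omega$. The projection $X\to U/\Delta$ and the function $u_\xi$ define a map
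\[
X\to U/\Delta\times\T\cong N_\omega/\Gamma_\omega ,
\]
and the formula for $c_\xi$ says that this map is equivariant.

By Lemma \ref{Sectors}, these maps and the torus quotients of $Y$ generate the $\sigma$-algebra of $X$. Enumerate them. By Theorem \ref{Ratner}, the first $n$ of them generate a nilsystem of step at most two. It is locally faithful as soon as the corresponding eigenvalues $\xi$ span $Z^*$.
\end{proof}

\subsection{Nilsystems with pure point spectrum}
If a nilsystem $L/\Delta$ is locally faithful, then $G\to L$ is injective, and we regard $G$ as a subgroup of $L$.

\begin{proposition}\label{Normal}
Let $L/\Delta$ be a locally faithful nilsystem with pure point spectrum, where $L$ has step two. Then $G$ is normal in $L$. If $G$ is radically rigid, then $L=G\cdot C_L(G)$.
\end{proposition}

\begin{proof}
Let $\fl\supset\fg=Z\oplus V$ be the Lie algebras, and put $C:=[\fl,\fl]$. This is a central subspace which contains $Z$. The torus $\exp C/(\Delta\cap\exp C)$ acts freely on $L/\Delta$. Its characters form a lattice in $C^*$, and each of them has a non-zero $L$-invariant eigenspace in $L^2(L/\Delta)$.

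Let $\chi$ be in this lattice, let $\xi:=\chi|_Z$ and let $r\in R_\xi$. By Lemma \ref{Radical}, the flow $\pi(\exp tr)$ has pure point spectrum on the eigenspace of $\chi$. On this eigenspace we have, for all $u\in\fl$,
\[
\pi(\exp u)\,\pi(\exp tr)\,\pi(\exp u)^{-1}=\ee\bigl(t\chi([u,r])\bigr)\,\pi(\exp tr).
\]
So the non-empty countable set of eigenvalues of the flow is invariant under translation by the subspace $\chi([\fl,r])$ of $\R$. Hence
\begin{equation}\label{Vanish}
\chi\bigl([\fl,R_{\chi|_Z}]\bigr)=0 .
\end{equation}
This condition is invariant under scaling $\chi$, and $R_\xi$ depends continuously on $\xi$ in the open set of regular functionals. Therefore \eqref{Vanish} holds for every $\chi\in C^*$ whose restriction to $Z$ is regular.

Let $\xi$ be regular. We can apply \eqref{Vanish} to all extensions $\chi$ of $\xi$. Taking differences shows that every functional which vanishes on $Z$ vanishes on $[\fl,R_\xi]$. Thus $[\fl,R_\xi]\subset Z$. Since the regular radicals span $V$, we get $[\fl,\fg]\subset Z$, so $G$ is normal.

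For $u\in\fl$ the map $D:=[u,\cdot]:V\to Z$ satisfies $\xi(DR_\xi)=0$ for all regular $\xi$, by \eqref{Vanish}. If $G$ is radically rigid, then $D=\beta(v,\cdot)$ for some $v\in V$, and $u-v$ centralizes $\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroHvN}]
The nilsystems in Corollary \ref{ProNil} are factors of $X$, so they have pure point spectrum. Proposition \ref{Normal} gives (i) and the forward implication of (ii). The converse in (ii) follows from Lemma \ref{Easy}.
\end{proof}

\section{Approximate lattices with pure point spectrum}\label{SecModel}

In this section we prove Theorem \ref{IntroModel}. We saw in Section \ref{SecPrelim} that measurable model sets have pure point spectrum. So let $G$ be radically generated, let $\Lambda$ be Meyerian, and assume that $(\Omega_\Lambda,\nu)$ is ergodic with pure point spectrum.

\subsection{A factor given by the embedding theorem}
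Apply Theorem \ref{Machado} to $\Lambda^{-1}\Lambda$. We obtain a $1$-connected nilpotent Lie group $H$ of step at most two and a lattice $\Gamma<G\times H$ which projects injectively to $G$. Put $\gamma_G^*:=\gamma_H$ for $\gamma\in\Gamma$. For $P\in\Omega_\Lambda$ and $p\in P$, the set
\[
C_p:=\overline{(p^{-1}P)^*}\subset H
\]
is compact and contains $e$. For $p,q\in P$ we have $C_p=(p^{-1}q)^*C_q$.

The action of $H$ on its non-empty compact subsets is proper. It is also free, since $H$ has no non-trivial compact subgroup. The orbit of $C_p$ is a $G$-invariant Borel function of $P$. By ergodicity it is almost surely the orbit of one fixed compact set $C$. So there is a unique $h_p\in H$ with $h_pC_p=C$. We have $h_p\in C$ and $h_q=h_p(p^{-1}q)^*$. Therefore
\begin{equation}\label{Phi}
\Phi(P):=(p,h_p)\Gamma\in X_0:=(G\times H)/\Gamma
\end{equation}
does not depend on $p\in P$. It defines an equivariant Borel map on an invariant conull set.

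Let $X_1,X_2,\dots$ be the nilsystems given by Theorem \ref{IntroHvN}(i). Together with $\Phi$, their factor maps identify $\nu$ with an ergodic measure on $\prod_{n\geq0}X_n$. Let $\Sigma$ be its support, and let $\Sigma_n$ be the projection of $\Sigma$ to $X_0\times\dots\times X_n$.

By Theorem \ref{Ratner}, $\Sigma_n$ is a nilsystem, namely an orbit of a $2$-step subgroup $K_n$ of $(G\times H)\times L_1\times\dots\times L_n$. It has pure point spectrum, so $G$ is normal in $K_n$ by Proposition \ref{Normal}. The projection to the first factor $G$ is a retraction of $K_n$ onto $G$. Hence
\[
K_n=G\times H_n ,
\]
where $H_n$ is the kernel of this retraction. We write $\kappa_H$ for the $H$-coordinate of $\kappa\in H_n$.

\subsection{Construction of the internal group}
Consider the locally compact space
\[
T:=\{(h,x)\in H\times\Sigma\mid x_0=(e,h)\Gamma\},
\]
where $x_0$ is the $X_0$-coordinate of $x$. The projection $T\to H$ is proper, and $\Gamma$ acts on $T$ by $\gamma(h,x):=(h\gamma_H^{-1},\gamma_Gx)$.

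\begin{lemma}\label{Metric}
The topology of $T$ is induced by a $\Gamma$-invariant metric.
\end{lemma}

\begin{proof}
Define $T_n\subset H\times\Sigma_n$ in the same way, so that $T$ is the inverse limit of the $T_n$. The group $H_n$ acts on $T_n$ by $\kappa(h,x):=(\kappa_Hh,\kappa x)$. This action commutes with that of $\Gamma$, because $H_n$ commutes with $G$.

Let $(h',x')\in T_n$ be close to $(h,x)\in T_n$. Then $x'=g\kappa x$ with $g\in G$ and $\kappa\in H_n$ close to the identity. Thus $(g,\kappa_Hh)\Gamma=(e,h')\Gamma$. Since $\Gamma$ is discrete, we get $g=e$ and $(h',x')=\kappa(h,x)$.

Let $|\kappa|$ be the distance from $\kappa$ to the identity in a right-invariant Riemannian metric on $H_n$. By the previous paragraph,
\[
d_n(t,t'):=\min\bigl(1,\ \inf\{|\kappa|\mid \kappa\in H_n,\ \kappa t=t'\}\bigr)
\]
is a metric which induces the topology of $T_n$. It is $\Gamma$-invariant, and $\sum_n2^{-n}d_n$ is the required metric on $T$.
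\end{proof}

Give $\operatorname{Isom}(T)$ the topology of pointwise convergence. Let $H'$ be the closure of the image of $\Gamma$ in $H\times\operatorname{Isom}(T)$, and write $h'\mapsto h'_H$ for the projection to $H$. If $\gamma_H$ stays in a compact set, then $\gamma$ and $\gamma^{-1}$ move each point of $T$ within a compact set, because $T\to H$ is proper. By the Arzel\`a--Ascoli theorem, $H'\to H$ is therefore proper. Consequently $H'$ is a lcsc group which acts properly on $T$, and $\Gamma$ is a uniform lattice in $G\times H'$. By construction $(G,H',\Gamma)$ is a uniform cut-and-project scheme.

\begin{proof}[Proof of Theorem \ref{IntroModel}]
Let $x\in\Sigma$ and write $x_0=(g,h)\Gamma$. Then $(h,g^{-1}x)\in T$, and the $\Gamma$-orbit of this point depends only on $x$. This gives a continuous $G$-invariant map from $\Sigma$ onto the Hausdorff space $H'\backslash T$. Since $\Sigma$ supports an ergodic measure, it contains a dense orbit, so the map is constant. Thus $H'$ is transitive on $T$.

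Fix a point $t_0\in T$ with $H$-coordinate $h_0$, and let $\operatorname{pr}:T\to\Sigma$ be the projection. Then
\[
\Psi:(G\times H')/\Gamma\to\Sigma,\qquad (g,h')\Gamma\mapsto g\cdot\operatorname{pr}(h'^{-1}t_0),
\]
is a well-defined continuous equivariant surjection. The $X_0$-coordinate of $\Psi((g,h')\Gamma)$ is $(g,h_0h'_H)\Gamma$. Since $G$ is amenable, our measure on $\Sigma$ lifts to a $G$-invariant probability measure on $(G\times H')/\Gamma$. This lift must be Haar measure. We thus obtain an equivariant Borel map $\Theta$, from an invariant conull subset of $(G\times H')/\Gamma$ to $\Omega_\Lambda$, which sends Haar measure to $\nu$ and satisfies
\begin{equation}\label{Theta}
\Phi\bigl(\Theta((g,h')\Gamma)\bigr)=(g,h_0h'_H)\Gamma .
\end{equation}

Let $W$ be the Borel set of all $h'\in H'$ such that $\Theta((e,h')\Gamma)$ is defined and contains $e$. Suppose that $e\in\Theta(x)$. By \eqref{Phi} and \eqref{Theta} we have $x=(e,h')\Gamma$ for some $h'$ with $h_0h'_H\in C$. This $h'$ is unique, because $\Gamma$ projects injectively to $G$. It follows that $W$ is relatively compact, and that $e\in\Theta(x)$ if and only if $(e,h')\in x$ for some $h'\in W$. By equivariance, $\Theta(x)=P_W(x)$.
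\end{proof}

\section{Groups with square-integrable representations}\label{SecSquare}

If $\beta_\xi$ is non-degenerate, then by the Stone--von Neumann theorem every representation with central character $\xi$ is a multiple of one irreducible representation. We use this to show that Theorems \ref{IntroModel} and \ref{IntroArith} need a hypothesis on $G$.

\begin{proposition}\label{SquareInt}
Let $G=Z\oplus_\beta V$, and assume that some $\beta_\xi$ is non-degenerate. Then $G$ contains a Delone set with pure point spectrum.
\end{proposition}

\begin{proof}
The $\xi$ for which $\beta_\xi$ is degenerate form a null set. So almost every lattice $M\subset Z^*$ has the property that $\beta_\xi$ is non-degenerate for all $\xi\in M\setminus\{0\}$. Fix such a lattice, let $\Xi\subset Z$ be its dual, and let $\Delta\subset V$ be any lattice. Then $\Lambda:=\Xi\times\Delta$ is a Delone set in $G$. Since $G$ is amenable, its hull carries an ergodic measure.

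For $z\in Z/\Xi$, $v\in V$ and $\phi\in\operatorname{Hom}(\Delta,Z/\Xi)$ put
\[
\Lambda_{z,v,\phi}:=\{(z',v+\delta)\mid\delta\in\Delta,\ z'+\Xi=z+\phi(\delta)\}.
\]
These sets form a compact $G$-invariant family which contains $\Omega_\Lambda$. The map $\Lambda_{z,v,\phi}\mapsto(v+\Delta,\phi)$ is well defined, and its fibers are the $Z$-orbits. It takes values in the torus $V/\Delta\times\operatorname{Hom}(\Delta,Z/\Xi)$, on which $w\in V$ acts as translation by $(w,\frac12\beta(w,\cdot))$. Hence $\cH_0$ has pure point spectrum. Since $\Xi$ acts trivially, the rest of $L^2(\Omega_\Lambda)$ is the sum of the $\cH_\xi$ with $\xi\in M\setminus\{0\}$. Each of these is a multiple of an irreducible representation.
\end{proof}

\begin{proposition}\label{ThueMorse}
The Heisenberg group contains a uniform approximate lattice which has pure point spectrum with respect to an ergodic measure that is not a measurable model set.
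\end{proposition}

\begin{proof}
Let $G=\R\oplus_\beta\R^2$ with $\beta=4\det$, so that $\Gamma=\Z\times\Z^2$ is a lattice. For $s:\Z\to\Z/2\Z$ put
\[
\Lambda_s:=\{(z,v)\in\Gamma\mid z\equiv s(v_1)\bmod 2\}.
\]
For $(z,v)\in\Gamma$ we have $(z,v)\Lambda_s=\Lambda_{s'}$, where $s'=z+s(\cdot-v_1)$. Let $t$ be the Thue--Morse sequence, extended by $t(-n)=t(n)$. Then $\Lambda_t$ is a symmetric relatively dense subset of $\Gamma$ containing $e$, hence a uniform approximate lattice.

The hull of $\Lambda_t$ contains $\Lambda_s$ for every $s$ in the Thue--Morse subshift. The invariant measure of this subshift is invariant under the flip $s\mapsto s+1$. Inducing it from $\Gamma$ to $G$ gives an ergodic measure $\nu$ on the hull. The center acts through $\R/2\Z$, and the spaces $\cH_\xi$ with $\xi\neq0$ are multiples of Schr\"odinger representations. The space $\cH_0$ comes from the suspension of the Thue--Morse system modulo the flip. That quotient is the period doubling system, which has pure point spectrum \cite{BG}. So $\nu$ has pure point spectrum.

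For $g\in G$ let $a(g)$ be the proportion of points $p$ of a $\nu$-random set $P$ such that $pg\in P$. For a measurable model set, $a(\gamma_G)$ is the relative Haar measure of $W\cap W\gamma_H^{-1}$ in $W$. This is close to $1$ when $\gamma_H$ is close to $e$, so $\{a>2/3\}$ is relatively dense. In our example $a$ vanishes outside $\Gamma$, and $a(z,v)=\frac12(1+(-1)^z\eta(v_1))$ on $\Gamma$, where $\eta$ is the Thue--Morse autocorrelation. It satisfies $\eta(1)=-\frac13$, $\eta(2n)=\eta(n)$ and $\eta(2n+1)=-\frac12(\eta(n)+\eta(n+1))$, see \cite{BG}. By induction $|\eta(n)|\leq\frac13$ for $n\neq0$. So $\{a>2/3\}$ is contained in $\{v_1=0\}$, which is not relatively dense.
\end{proof}

\section{Arithmeticity}\label{SecArith}

\subsection{Central factors of rational groups}

\begin{proposition}\label{CentralFactor}
Let $L$ be a $1$-connected $2$-step nilpotent Lie group which contains a lattice. Let $G=Z\oplus_\beta V$ be a subgroup with $L=G\cdot C_L(G)$. Then $G$ is defined over $\overline\Q$.
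\end{proposition}

\begin{proof}
By Malcev's theorem the Lie algebra $\fl$ has a rational structure, and its center $\mathfrak c$ is a rational subspace. The bracket induces a non-degenerate alternating map $\omega:U\times U\to\mathfrak c$ on $U:=\fl/\mathfrak c$, defined over $\Q$. The space $V$ embeds into $U$, with $\omega|_{V\times V}=\beta$. By assumption $U=V\oplus V^\perp$, where $V^\perp:=\{u\mid\omega(u,V)=0\}$.

We say that $a\in\operatorname{End}(U)$ has adjoint $a^*$ if $\omega(au,u')=\omega(u,a^*u')$ for all $u,u'\in U$. Adjoints are unique, and the operators which have one form an algebra with involution. The projection $p$ onto $V$ along $V^\perp$ is a self-adjoint idempotent. The self-adjoint idempotents form a real algebraic set defined over $\Q$. By the Tarski--Seidenberg transfer principle, the points with real algebraic coordinates are dense in this set. Let $q$ be such a point close to $p$, and put
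\[
a:=qp+(1-q)(1-p).
\]
Then $ap=qa$. The operator $b:=a^*a$ is self-adjoint, commutes with $p$ and is close to $1$. Define $b^{-1/2}$ by the binomial series and let $g:=ab^{-1/2}$. Then $g^*g=1$ and $gp=qg$. So $g$ preserves $\omega$ and maps $V$ onto $V':=qU$. Therefore $\fg$ is isomorphic to the Lie algebra $\operatorname{span}\omega(V',V')\oplus V'$ with bracket $\omega$. The latter has algebraic structure constants, since $q$ has algebraic entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroArith}]
The implication (i)$\Rightarrow$(ii) is clear. Theorem \ref{IntroHvN}(i) and Propositions \ref{Normal} and \ref{CentralFactor} give (ii)$\Rightarrow$(iii). Theorem \ref{Machado}(i) gives (iii)$\Rightarrow$(iv).

Assume (iv). In Theorem \ref{Machado}(ii), replace $H$ by the closure of the projection of $\Gamma$. This gives a uniform cut-and-project scheme. If $W$ is a compact identity neighbourhood in $H$, then the sets $P_W(x)$ are Delone. Their distribution is ergodic with pure point spectrum, and its support is the hull of almost every one of them. This proves (i).
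\end{proof}

\subsection{Generic groups}
Let $k=2n+1\geq3$. We regard $\beta_\xi$ as an alternating matrix with entries in the polynomial ring $S:=\R[Z^*]$. Its signed principal Pfaffians of size $2n$ form a polynomial map $r:Z^*\to V$ of degree $n$. We have $r(\xi)\neq0$ if and only if $\dim R_\xi=1$, and in this case $r(\xi)$ spans $R_\xi$.

We use the following theorem of Buchsbaum and Eisenbud \cite[Theorem 2.1]{BE}. If the complex zero set of $r$ has codimension three, then the sequence of graded modules
\begin{equation}\label{BEcomplex}
0\longrightarrow S\stackrel{r}{\longrightarrow}S\otimes V\stackrel{\beta}{\longrightarrow}S\otimes V^*\stackrel{r}{\longrightarrow}S
\end{equation}
is exact.

\begin{proof}[Proof of Proposition \ref{IntroGeneric}]
The complex alternating forms of rank at most $k-3$ form a cone of codimension three in $\bigwedge^2V^*_\C$. A generic subspace of dimension $m\geq3$ meets it in codimension three. For such a subspace \eqref{BEcomplex} is exact. Thus every polynomial map $f:Z^*\to V^*$ with $\langle f(\xi),r(\xi)\rangle=0$ for all $\xi$ has the form $f(\xi)=\beta_\xi(v(\xi),\cdot)$, with $v:Z^*\to V$ polynomial.

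If $f$ is constant, then comparing degrees gives $f=0$. So the regular radicals span $V$. In particular they are not all the same line, so $\beta$ is non-degenerate. If $f(\xi)=\xi\circ D$ is linear, then $v$ can be taken constant, and $D=\beta(v,\cdot)$. So $G$ is radically rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{IntroParity}]
The Grassmannian has dimension $m(\binom k2-m)\geq k^2$, and this inequality forces $m\geq3$. The groups defined over $\overline\Q$ form countably many $\operatorname{GL}(V)$-orbits, each of dimension less than $k^2$. So they form a null set, and the first claim follows from Theorem \ref{Machado}(i). If $k$ is odd, apply Proposition \ref{IntroGeneric} and Theorem \ref{IntroArith}. If $k$ is even, then a generic subspace of $\bigwedge^2V^*$ contains a non-degenerate form, and Proposition \ref{SquareInt} applies.
\end{proof}

\subsection{Central towers}
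The center of a $1$-connected nilpotent Lie group is aligned with every uniform approximate lattice \cite{BH,Machado}. The following is the spectral counterpart of this fact.

\begin{proposition}\label{Tower}
Let $G$ be a $1$-connected nilpotent Lie group with center $Z$. Let $G\curvearrowright X$ be ergodic and locally faithful with pure point spectrum. Then $G/Z\curvearrowright X/Z$ has the same three properties.
\end{proposition}

\begin{proof}
Only local faithfulness needs proof. If it fails, then the Lie algebra of the kernel meets the center of the Lie algebra of $G/Z$. So there is a non-central $b\in\fg$ with $[\fg,b]\subset Z$ such that $\exp(\R b)$ acts trivially on $X/Z$. Since $M$ spans $Z^*$, there are $a\in\fg$ and $\xi\in M$ with $\xi([a,b])=1$.

On $\cH_\xi=u_\xi\cH_0$, the one-parameter group $\pi(\exp tb)$ acts by multiplication operators. So it acts by $\ee(t\theta)$ for a real measurable function $\theta$ on $X/Z$. Conjugating by $\pi(\exp a)$ gives $\theta\circ\exp(-a)=\theta+1$. This is impossible, because $\exp(a)$ preserves a probability measure.
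\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroHigher}]
For the first claim, apply Proposition \ref{Tower} $s-2$ times and then Theorem \ref{IntroArith}.

For the second claim, let $\mathfrak f$ be the free Lie algebra on $x_1,\dots,x_7$, and let $E$ be a three-dimensional subspace of its part of degree two. Let $\mathfrak a_E$ be the quotient of $\mathfrak f$ by the ideal generated by $E$. The groups in question have Lie algebras $\fg_E$, obtained from $\mathfrak a_E$ by dividing out all degrees greater than $s$.

Let $E_0$ be spanned by $[x_1,x_2]$, $[x_3,x_4]$ and $[x_5,x_6]$. Then $\mathfrak a_{E_0}$ is a free product of four abelian Lie algebras. It has trivial center, and its enveloping algebra has Hilbert series $(1-7t+3t^2)^{-1}$. By the Golod--Shafarevich inequality \cite{GS}, this series is a coefficientwise lower bound for every $E$. By semicontinuity and the Poincar\'e--Birkhoff--Witt theorem, the dimensions of the homogeneous parts of $\fg_E$ are therefore constant on a Zariski neighbourhood of $E_0$.

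On a smaller neighbourhood, $\mathfrak a_E$ has no non-zero central element of degree less than $s$. For such $E$ the upper and lower central series of $\fg_E$ coincide. So $G/Z_{s-2}$ is the group of type $(7,18)$ with $Z^*=E^\perp$. Since $18\cdot3\geq7^2$, for almost every $E$ this group is radically rigid and not defined over $\overline\Q$. The first claim now applies.
\end{proof}

\end{document}
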